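# The Weisfeiler–Leman dimension of an n-vertex graph is at most n/12 + o(n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every graph on $n$ vertices has Weisfeiler–Leman dimension at most $n/12+o(n)$. This improves the bound $n/4+o(n)$ of Kiefer and Neuen and the best previous bound, $3n/20+o(n)$, of Schneider and Schweitzer. The main new tool is a pebbling strategy that builds an isomorphism separately on each simple summand of the adjacency algebra of a coherent configuration. We also raise the lower bound on the worst-case dimension from about $0.0105\,n$ to $n/50-2$.

## 1. Introduction

The *WL dimension* of a graph $G$ is the least $k$ such that the $k$-dimensional Weisfeiler–Leman algorithm ($k$-WL) distinguishes $G$ from every non-isomorphic graph. Equivalently, it is the least $k\ge1$ such that $G$ is definable in $\mathsf C^{k+1}$, first-order logic with counting quantifiers and $k+1$ variables.

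Let $W(n)$ be the largest WL dimension of an $n$-vertex graph. Cai, Fürer and Immerman [3] proved that $W(n)=\Omega(n)$. The explicit bounds are as follows.

| Source | Lower bound | Upper bound |
|---|---|---|
| Pikhurko, Veith, Verbitsky [11] | $0.00465\,n$ | $n/2+O(1)$ |
| Kiefer, Neuen [9] | $n/96-o(n)$ | $n/4+o(n)$ |
| Schneider, Schweitzer [13] | $0.0105027\,n-o(n)$ | $3n/20+o(n)$ |
| This paper | $n/50-2$ | $n/12+o(n)$ |

To our knowledge, the bounds of [13] are the best previously known.

**Theorem 1.** $W(n)\le n/12+o(n)$. More precisely, for every $\varepsilon>0$ and all sufficiently large $n$, every vertex-coloured graph on $n$ vertices has WL dimension at most
$$\frac1{12}\sum_{C}\Big(|C|-\frac74\Big)+\varepsilon n,$$
where $C$ ranges over the colour classes of size at least 4.

Thus $n/12+o(n)$ variables suffice to define any $n$-vertex graph in counting logic. The proof applies unchanged to edge-coloured digraphs.

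**Theorem 2.** $W(n)\ge n/50-2$ for all sufficiently large $n$.

The ratio between the upper and lower constants drops from more than 14 to $25/6$.

**Method and credit.** As in [9, 13], we individualize vertices as long as this lowers a potential quickly enough. As in [13], we delete redundant fibres (see also [5]), control fibre sizes by a valence reduction in the style of Zemlyachenko, and finish with a width bound for a sparse auxiliary graph.

The new step is the choice of that graph and the pebbling strategy on it. We use the incidence graph between fibres and simple summands of the adjacency algebra. Carrying a summand across a cut costs at most its rank on a fibre, and these ranks add up to less than the size of the fibre. This removes the need to classify the relations between small fibres. Related ideas are the use of eigenspaces in [1] and the pebbling of a basis of a cut in [7].

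We order the incidence graph by a weighted variant of the Gaussian sweep of Gaspers [6], which builds on earlier work on Gaussian waves such as [10]. We prove the variant we need. No step is computer-assisted.

## 2. Preliminaries

A *structure* is a pair $X=(V,c)$, where $c$ colours $V\times V$ and no colour occurs both on and off the diagonal. Isomorphisms preserve colours. Coloured graphs are structures in the obvious way.

In a round of the *bijective $k$-pebble game* on two structures, Spoiler lifts one of $k$ pebble pairs, Duplicator chooses a bijection between the structures, and Spoiler places the pair on a point and its image. Duplicator wins if the pebbles always define a colour-preserving partial map. We then write $X\equiv_kY$. This holds if and only if $X$ and $Y$ agree on $\mathsf C^k$, and if and only if $(k-1)$-WL does not distinguish them [3, 8].

Let $p(X)$ be the least $k\ge3$ such that $X\equiv_kY$ implies $X\cong Y$. The WL dimension of $X$ is less than $p(X)$, and $p(X)\le\max(3,|V|)$.

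A structure is a *coherent configuration* if $c(u,v)$ determines both $c(v,u)$ and all the *intersection numbers* $|\{w:c(u,w)=a,\ c(w,v)=b\}|$. Its colour classes are called *relations*. The diagonal relations partition $V$ into *fibres*. Each relation $R$ lies in $F\times F'$ for some fibres $F,F'$. All points of $F$ have the same number of $R$-successors, called the *valency* of $R$.

Let $r(F,F')$ be the number of relations in $F\times F'$. Distinct fibres are *adjacent* if $r(F,F')\ge2$. Connectedness and components of $X$ refer to this adjacency. The restriction of $X$ to a union of fibres is coherent.

The *coherent closure* $\overline X$ of a structure is its stable 2-WL colouring. We use two standard facts, valid for $k\ge3$.

* If $X\equiv_kY$, then $\overline X\equiv_k\overline Y$, because the new colours are definable in $\mathsf C^3$. Hence $p(X)\le p(\overline X)$.
* If $X$ is coherent and $X\equiv_kY$, then $Y$ is coherent with the same colours, transposes, fibre sizes and intersection numbers. Duplicator's winning bijections respect fibres, so restrictions to corresponding unions of fibres are also $\equiv_k$-equivalent.

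Let $X_v$ be the coherent closure of the structure obtained by giving $(v,v)$ a new colour.

**Lemma 3.** Let $X$ be coherent.

1. $p(X)\le p(X_v)+1$ for every point $v$.
2. If $F\ne F'$ and some relation in $F\times F'$ has valency 1, then $p(X)\le p(X-F')$.
3. $p(X)\le\max_K p(K)$, where $K$ ranges over the components of $X$.

*Proof.* (1) Spoiler leaves one pebble on $v$ and plays with the others.

(2) Let $X\equiv_kY$ with $k=p(X-F')$. Then there is an isomorphism $f$ from $X-F'$ to the corresponding restriction of $Y$. The given relation is the graph of a surjection $\pi:F\to F'$. Let $\tilde\pi$ be its counterpart in $Y$.

For $u\in F$ and any $w$, the colour $c(\pi u,w)$ is determined by $c(u,w)$ and the intersection numbers. Applying this twice shows that $c(\pi u,\pi u')$ is determined by $c(u,u')$. In particular, $c(u,u')$ determines whether $\pi u=\pi u'$. The same rules hold in $Y$. So $f(\pi u):=\tilde\pi(f(u))$ is well defined and extends $f$ to an isomorphism.

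(3) The colour of a pair of points in different components depends only on their fibres. So isomorphisms of the components combine. ∎

## 3. The potential and the reduction

Put
$$g(s)=\begin{cases}s,&s\le3,\\ 7/4,&s\ge4,\end{cases}\qquad \varphi(s)=s-g(s),\qquad \Phi(X)=\sum_{F\text{ fibre}}\varphi(|F|).$$
The function $g$ is subadditive and $\varphi\ge0$. So splitting or deleting fibres never increases $\Phi$.

Let $F,F'$ be fibres, possibly equal, and let $n_1,\dots,n_r$ be the valencies of the relations in $F\times F'$. Define
$$\gamma(F,F')=\sum_i g(n_i)-g(|F'|)\ \ge0 .$$
For $v\in F$, the colours $c(v,\cdot)$ split $F'$ into parts of sizes $n_i$, and the fibres of $X_v$ refine these parts. Therefore
$$\Phi(X)-\Phi(X_v)\ge\sum_{F'}\gamma(F,F').\tag{1}$$

Call a coherent configuration *reduced* if it satisfies the following conditions.

* **(R1)** No relation between distinct fibres has valency 1.
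* **(R2)** $\sum_{F'}\gamma(F,F')<12$ for every fibre $F$.

Sections 4–6 prove the following.

**Proposition 4.** Let $\varepsilon>0$ and let $n$ be sufficiently large. Every connected reduced configuration $X$ with at most $n$ points and with fibres of size at most $n^{1/8}$ satisfies $p(X)\le\Phi(X)/12+\varepsilon n$.

*Proof of Theorem 1 from Proposition 4.* Call a relation $R\subseteq F\times F'$ *sparse* if $|R|\le|F||F'|/2$. Let $N(v)$ be the set of $w$ such that $(v,w)$ lies in a sparse relation. Then $w\in N(v)$ if and only if $v\in N(w)$. Put $t=\lceil(\log_2n)^2\rceil$.

Start with the coherent closure $X^0$ of the graph. Apply the following steps as long as one is possible.

1. If (R1) fails, delete a fibre using Lemma 3(2).
2. If (R2) fails at $F$, pass to $X_v$ for some $v\in F$.
3. If $|N(v)|>t$ for some $v$, pass to $X_v$.

By (1), step 2 lowers $\Phi$ by at least 12. To count applications of step 3, write $F(w)$ for the fibre of $w$ and consider $\sum_w\log_2|F(w)|$. This sum starts at no more than $n\log_2n$ and never increases. Step 3 lowers it by more than $t$, since it at least halves $|F(w)|$ for every $w\in N(v)$.

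So the process ends with a reduced configuration $X$ in which $|N(v)|\le t$ for all $v$. By Lemma 3,
$$p(X^0)\le\frac{\Phi(X^0)-\Phi(X)}{12}+\frac n{\log_2n}+\max_Kp(K),\tag{2}$$
where $K$ ranges over the components of $X$. Each component is reduced. If all fibres of $K$ have size at most $2t^4$, Proposition 4 gives $p(K)\le\Phi(X)/12+o(n)$.

Suppose instead that $K$ has a fibre $F$ with $|F|>2t^4$. We show that $p(K)\le t+1$, using two observations.

* Adjacent fibres $F_1,F_2$ are joined by a sparse relation. So the sets $N(w)$ with $w\in F_2$ cover $F_1$, and $|F_1|\le t|F_2|$.
* If $u\in N(v)$, $w\in N(u)$ and $|F(w)|\ge2t^2$, then $w\in N(v)$. Indeed, by coherence, every $w'$ with $c(v,w')=c(v,w)$ is reachable from $v$ in two sparse steps. So there are at most $t^2$ such $w'$.

By the first observation, all fibres within distance two of $F$ have size more than $2t^2$. By the second, each of them equals $F$ or is adjacent to $F$. Hence they make up all of $K$. It follows that "$w\in N(v)$" is an equivalence relation on $K$, with classes of size at most $t$.

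Each $F_1\times F_2$ contains at most one relation that is not sparse. So colours between different classes depend only on fibres. Every $Y\equiv_{t+1}K$ has the same properties. With $t+1$ variables one can count the points whose class has a given isomorphism type. Thus $K$ and $Y$ have equally many classes of each type, and matching the classes gives $K\cong Y$.

Now (2) gives $p(X^0)\le\Phi(X^0)/12+o(n)$. The fibres of $X^0$ refine the colour classes $C$, so $\Phi(X^0)\le\sum_C\varphi(|C|)$. ∎

## 4. Pebbling the adjacency algebra

Let $X=(V,c)$ be coherent. Let $\mathcal A$ be the real span of the adjacency matrices of its relations. It is an algebra, and it contains the coordinate projection $I_F$ of every fibre $F$.

Since $\mathcal A$ is closed under transposition, it is semisimple. Thus $\mathcal A=\bigoplus_EE\mathcal A$, where $E$ runs over the primitive central idempotents and each $E\mathcal A$ is simple. Each $E$ is symmetric, because $E^{\mathsf T}$ is also a primitive central idempotent and $EE^{\mathsf T}\ne0$.

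The all-ones matrices of the blocks $F\times F'$ span one simple summand. Its idempotent $E_0$ is the orthogonal projection onto the span of the indicator vectors $\mathbf 1_F$. For $E\ne E_0$ define
$$\operatorname{supp}E=\{F:EI_F\ne0\},\qquad\kappa(E)=|\operatorname{supp}E|,\qquad d(E)=\min_{F\in\operatorname{supp}E}\operatorname{rank}(EI_F).$$
We call $E$ a *link* if $\kappa(E)\ge2$, and we call $d(E)$ its *weight*. A link is *at* $F$ if $F\in\operatorname{supp}E$. Let $D(F)$ be the number of links at $F$.

The mutually orthogonal projections $EI_F$ sum to $I_F$, and $E_0I_F$ has rank 1. Hence
$$\sum_{E\text{ link at }F}d(E)\le|F|-1.\tag{3}$$
Also
$$r(F,F')=\dim I_F\mathcal AI_{F'}=1+\sum_{E\ne E_0}\dim I_FE\mathcal AI_{F'}.$$
By simplicity, the term for $E$ is nonzero exactly when $F,F'\in\operatorname{supp}E$. This has the following consequences.

* **(L1)** Distinct fibres are adjacent if and only if they share a link. They share at most $r(F,F')-1$ links.
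* **(L2)** The algebra $I_F\mathcal AI_F$ has at least $D(F)+1$ nonzero orthogonal central idempotents $EI_F$. In particular $r(F,F)\ge D(F)+1$. If equality holds, these symmetric matrices span the algebra, so all relations in $F\times F$ are symmetric.

Let $\delta_u$ denote the standard basis vector of $u\in V$. A set $U\subseteq V$ *anchors* $E$ if the vectors $EA\delta_u$, for $A\in\mathcal A$ and $u\in U$, span $E\mathbb R^V$.

If $F\in\operatorname{supp}E$, then $EI_F$ generates $E\mathcal A$ as a two-sided ideal. So $E\mathbb R^F$ generates the $\mathcal A$-module $E\mathbb R^V$, which means that $F$ anchors $E$. Choose $F$ attaining $d(E)$, and choose a basis of $E\mathbb R^F$ among the vectors $E\delta_u$ with $u\in F$. This gives an anchor $B_E$ with
$$|B_E|=d(E).$$

**Lemma 5 (sweep lemma).** Give every fibre a time $\tau(F)\in\{1,\dots,J\}$. Let $U_0,\dots,U_J\subseteq V$. Suppose that $U_j$ anchors every link whose support contains fibres $F,F'$ with $\tau(F)\le j<\tau(F')$. Put
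$$Q_j=U_{j-1}\cup U_j\cup\bigcup_{\tau(F)=j}F .$$
Then $p(X)\le\max(3,|Q_1|,\dots,|Q_J|)$.

*Proof.* Let $k$ be this maximum and let $X\equiv_kY$. Matching relations of equal colour gives an isomorphism $A\mapsto\tilde A$ of adjacency algebras that respects transposition. Write $\tilde F$ for the fibre of $Y$ corresponding to $F$.

Let Spoiler pebble $Q_1,Q_2,\dots$ in turn, keeping the pebbles on $U_j$ while moving from $Q_j$ to $Q_{j+1}$. Duplicator's winning strategy yields colour-preserving maps $f_j$ from $Q_j$ into $Y$, with $f_j=f_{j+1}$ on $U_j$.

Suppose that $U$ anchors $E$ and that $f$ is a colour-preserving map from $U$ into $Y$. Then
$$T_{E,f}:\ EA\delta_u\longmapsto\tilde E\tilde A\delta_{f(u)}\qquad(A\in\mathcal A,\ u\in U)$$
extends to a well-defined linear map on $E\mathbb R^V$, because the two families of vectors have the same Gram matrix:
$$\langle EA\delta_u,EB\delta_w\rangle=(A^{\mathsf T}EB)_{u,w}=(\tilde A^{\mathsf T}\tilde E\tilde B)_{f(u),f(w)} .$$
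The map satisfies $T_{E,f}A=\tilde AT_{E,f}$ for all $A\in\mathcal A$. It does not change when $f$ is extended to a larger colour-preserving map.

Fix $E\ne E_0$. Let $j_0$ and $j_1$ be the least and greatest times of fibres in $\operatorname{supp}E$. The set $Q_j$ anchors $E$ for $j_0\le j\le j_1$, and $U_j$ anchors $E$ for $j_0\le j<j_1$. So the maps $T_{E,f_j}$ with $j_0\le j\le j_1$ all coincide. Call this map $T_E$.

Define $T_{E_0}$ by $\mathbf 1_F\mapsto\mathbf 1_{\tilde F}$. It also intertwines $A$ with $\tilde A$, since corresponding valencies agree. Let $T=\sum_ET_EE$. Then $TA=\tilde AT$ for all $A\in\mathcal A$.

For $v\in F$ put $f(v)=f_{\tau(F)}(v)$. This maps each $F$ bijectively onto $\tilde F$. For every $E$ we have
$$T_EE\delta_v=\tilde E\delta_{f(v)}.$$
Indeed, for $E=E_0$ both sides equal $\mathbf 1_{\tilde F}/|F|$. For $F\in\operatorname{supp}E$ this is the definition of $T_E$. In the remaining case both sides vanish.

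Summing over $E$ gives $T\delta_v=\delta_{f(v)}$. So $T$ is the permutation matrix of $f$, and $TA=\tilde AT$ says that $f$ is an isomorphism. ∎

## 5. The structure of reduced configurations

In this section $X$ is reduced. Put
$$\sigma(F)=\sum_{E\text{ link at }F}(\kappa(E)-1)\ \ge D(F).$$

**Lemma 6.** Every fibre $F$ with $D(F)\ge2$ has one of the following types.

* **(a)** $D(F)=2$, $|F|\ge4$ and $\sigma(F)\le5$.
* **(b)** $D(F)=3$, $|F|=4$, all links at $F$ have weight 1, and $\sigma(F)\le5$. If $\sigma(F)=5$, then $F$ has exactly five neighbours, and at most one of them has size less than 8.
* **(c)** $D(F)=3$, $|F|\ge6$ and $\sigma(F)\le4$.
* **(d)** $D(F)=\sigma(F)=4$ and $|F|=4m$ with $m\ge2$. Some set of $m$ points anchors all four links at $F$.

*Proof.* Write $D=D(F)$, $\sigma=\sigma(F)$ and $r=r(F,F)\ge D+1$. By (R1), all valencies between adjacent fibres are at least 2. So $F$ and each neighbour $F'$ have size at least 4, and $\gamma(F,F')\ge\frac74(r(F,F')-1)$.

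Let $h=\sum_ig(n_i)$, summed over the $r$ valencies in $F\times F$. Then (L1) and (R2) give $h-\frac74+\frac74\sigma<12$. Thus
$$\sigma\ge6\Rightarrow h<\tfrac{13}4,\qquad\sigma\ge5\Rightarrow h<5,\qquad\sigma\ge4\Rightarrow h<\tfrac{27}4.\tag{4}$$

The relations of valency 1 in $F\times F$ form a group $\Theta$ of permutations acting semiregularly on $F$. Its order $\theta$ divides $|F|$, and
$$h\ge\theta+\tfrac74(r-\theta).$$
We need two facts, both consequences of (L2).

* If $r=D+1$, then every element of $\Theta$ is its own inverse. So $\theta$ is a power of 2.
* If $\theta=r$, equivalently $\theta=|F|$, then $I_F\mathcal AI_F\cong\mathbb R\Theta$. The real group algebras of $\mathbb Z_5$, $\mathbb Z_6$ and $S_3$ have 3, 4 and 3 simple summands. So in this situation $\theta=5$ forces $D\le2$, and $\theta=6$ forces $D\le3$.

Since $r\ge3$ and $|F|\ge4$, we always have $h\ge15/4$. Hence $\sigma\le5$. This settles the case $D=2$.

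Let $D=3$ and $|F|=4$. The weights are 1 by (3). Also $r=4$, so $\gamma(F,F)=9/4$. For a neighbour $F'$, (R1) forces $F'\times F$ to consist of two relations of valency 2. So $F$ and $F'$ share exactly one link, and $F$ has exactly $\sigma$ neighbours. Both valencies in $F\times F'$ equal $|F'|/2$. Therefore $\gamma(F,F')$ equals $9/4$, $17/4$ or $7/4$ according as $|F'|$ is 4, 6 or at least 8. If $\sigma=5$ and two neighbours had size less than 8, the sum in (R2) would be at least $3\cdot\frac94+3\cdot\frac74=12$. This proves (b).

Let $D=3$ and $|F|\ge5$. If $|F|=5$, then $r\ge4$ gives $\theta\ge3$. Hence $\theta=5$, which contradicts $D=3$. So $|F|\ge6$. Either $r\ge5$, or $r=4$ and $\theta\le2$. In both cases $h\ge5$, so $\sigma\le4$. This proves (c).

Let $D\ge4$. Then $h\ge r\ge5$, so (4) gives $\sigma=D=4$ and $h<27/4$. Thus $r\le6$. If $r=6$, the bound on $h$ forces $\theta=6$, which contradicts $D=4$. So $r=5$ and $\theta\in\{1,2,4\}$. Since $\theta\le2$ would give $h\ge29/4$, we have $\theta=4$. Hence $|F|=4m$ with $m\ge2$.

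Let $U$ contain one point of each $\Theta$-orbit. The vectors $A\delta_u$ with $A\in\mathcal A$ and $u\in U$ include every $\delta_v$ with $v\in F$. So $U$ anchors every link at $F$. ∎

We next define a charge for each fibre. Section 6 will show that a sweep needs about one pebble per 12 units of charge. Put
$$\lambda_1=\lambda_2=0,\qquad\lambda_3=\tfrac9{16},\qquad\lambda_4=\tfrac56,\qquad\lambda_5=1 .$$
For a fibre with $D(F)\ge2$ and link weights $d_1\ge d_2\ge\cdots$, let
$$a(F)=\begin{cases}0,&D(F)=2,\\ \lambda_3\min\{d_1+d_2+d_3,\ 2(d_2+d_3)\},&D(F)=3,\\ \lambda_4(|F|-1),&D(F)=4,\end{cases}$$
and
$$\operatorname{ch}(F)=a(F)+\sum_{E\text{ link at }F}\lambda_{\kappa(E)}\,d(E).$$
By Lemma 6, every link in this sum has $\kappa(E)\le5$. If $D(F)\le1$, put $\operatorname{ch}(F)=0$.

**Lemma 7.** $\sum_F\operatorname{ch}(F)\le\Phi(X)$.

*Proof.* Call a fibre *overloaded* if it has type (b) and $\sigma(F)=5$. Along each of its links $E$ with $\kappa(E)\ge3$, an overloaded fibre sends charge $3/16$ to every fibre of size at least 8 in $\operatorname{supp}E$.

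By Lemma 6(b), the support of a link contains at most two overloaded fibres. So a fibre receives at most $3/8$ per link. It receives charge only if it has size at least 8, and only along links with $d(E)=1$ and $\kappa(E)\in\{3,4\}$.

We check that each fibre $F$ ends with charge at most $\varphi(|F|)$. This is clear if $D(F)\le1$. Otherwise put $S=|F|-1$, so that $\varphi(|F|)=S-\frac34$.

*Type (a).* Let the links be $E,E'$ with $\kappa(E)\ge\kappa(E')$. Then $\kappa(E)+\kappa(E')\le7$. If $\kappa(E)=5$, then $\operatorname{ch}(F)=d(E)\le S-1$ and nothing is received. Otherwise, by (3),
$$\operatorname{ch}(F)\le\tfrac56d(E)+\tfrac9{16}d(E')\le\tfrac56S-\tfrac{13}{48}.$$
The slack is at least $(8S-23)/48$. This is positive for $S\ge3$ and exceeds $3/8$ for $S\ge7$, which covers charge received along one link. If $F$ receives charge along both links, then both weights are 1, and its final charge is less than $3<S-\frac34$.

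*Type (b).* Here $a(F)=27/16$ and $\varphi(4)=9/4$. If $\sigma(F)\le4$, the charge is at most $\frac{27}{16}+\frac9{16}=\frac94$. If $F$ is overloaded, its links have support sizes $(3,3,2)$ or $(4,2,2)$. It then sends charge to at least three or at least two fibres, respectively. Its final charge is at most
$$\tfrac{27}{16}+\tfrac{18}{16}-\tfrac9{16}=\tfrac94\qquad\text{or}\qquad\tfrac{27}{16}+\tfrac56-\tfrac6{16}<\tfrac94 .$$

*Type (c).* Two of the links have $\kappa=2$, and the third has $\kappa\le3$. Let $d$ be the weight of the third. By (3), $a(F)\le\frac9{16}\min\{S,2(S-d)\}$. Since $S\ge5$,
$$\operatorname{ch}(F)\le\tfrac9{16}\min\{S+d,\ 2S-d\}\le\tfrac{27}{32}S\le S-\tfrac34 .$$
If $F$ receives charge, then $d=1$ and $S\ge7$. Its final charge is then at most $\frac9{16}(S+1)+\frac38\le S-\frac34$.

*Type (d).* All links have $\kappa=2$, so nothing is received. Since $S\ge7$, we have $\operatorname{ch}(F)=\frac56S\le S-\frac34$. ∎

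## 6. Choosing the sweep

Given integer labels $\ell(e)$ on the edges of a graph, say that $j$ *splits* an edge set $M$ if $\ell(e)\le j<\ell(e')$ for some $e,e'\in M$.

**Lemma 8.** For every $\eta>0$ there is an $L$ with the following property. For every $J$, every graph $\Gamma$ of maximum degree at most 5 has a random edge labelling $\ell$ such that:

1. each $\ell(e)$ is uniform on $\{1,\dots,J\}$;
2. the labels on two edge sets at distance more than $2L$ are independent;
3. if $M$ is a set of edges at a node of degree $k$, then for every $j$,
$$\Pr(j\text{ splits }M)\le|M|\,\omega_k,\qquad\text{where }\omega_k=\lambda_k/12+\eta .$$

*Proof.* Consider the non-backtracking random walk on arcs, that is, on directed edges. From the arc $(x,y)$ it moves to a uniformly random arc $(y,z)$ with $z\ne x$. If $y$ has degree 1, it moves to $(y,x)$.

Let $\mu_a$ be the distribution of the walk started at the arc $a$ after a uniformly random number of steps in $\{0,\dots,L-1\}$. For an edge $e$, let $\mu_e$ be the average of $\mu_a$ over its two arcs. Take independent standard normal variables $\xi_a$, one for each arc, and set
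$$Z_e=\sum_a\sqrt{\mu_e(a)}\;\xi_a .$$
Each $Z_e$ is standard normal. Cut $\mathbb R$ into $J$ consecutive intervals of equal Gaussian measure, and let $\ell(e)$ be the index of the interval containing $Z_e$. Properties 1 and 2 follow.

Property 3 is trivial for $|M|\le1$. Let $e_1,\dots,e_k$ be the edges at a node $x$, where $k\ge2$. Let $a_i$ be $e_i$ directed away from $x$. Define
$$\hat\mu_i=\sum_qP_{iq}\mu_{a_q},\qquad P_{ii}=\tfrac12,\qquad P_{iq}=\tfrac1{2(k-1)}\quad(q\ne i).$$
A walk that enters $x$ along $e_i$ moves next to a uniformly random $a_q$ with $q\neq i$. Shifting the number of steps by one changes a distribution $\mu_a$ by at most $2/L$ in $\ell_1$-norm. Hence $\|\mu_{e_i}-\hat\mu_i\|_1\le1/L$, and so $\|\sqrt{\mu_{e_i}}-\sqrt{\hat\mu_i}\|_2\le L^{-1/2}$.

For $i\ne i'$, the Cauchy–Schwarz inequality applied at each arc gives
$$\big\langle\sqrt{\hat\mu_i},\sqrt{\hat\mu_{i'}}\big\rangle\ge\sum_q\sqrt{P_{iq}P_{i'q}}=\frac1{\sqrt{k-1}}+\frac{k-2}{2(k-1)}=:\rho_k .$$
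Thus $Z_{e_i}$ and $Z_{e_{i'}}$ have correlation at least $\rho_k-2L^{-1/2}$. We have
$$\rho_2=1,\qquad\rho_3>0.957>\cos\tfrac{3\pi}{32},\qquad\rho_4>0.91>\cos\tfrac{5\pi}{36},\qquad\rho_5=\tfrac78>\cos\tfrac\pi6 .$$
In other words, $\arccos\rho_k\le\pi\lambda_k/6$.

Two jointly Gaussian standard normal variables with correlation $\cos\alpha$ are distributed as $(R\cos\vartheta,R\cos(\vartheta-\alpha))$, where the angle $\vartheta$ is uniform and independent of $R$. Given $R$ and a threshold $s$, the set $\{\vartheta:R\cos\vartheta\le s\}$ is a circular arc. Its symmetric difference with its rotation by $\alpha$ has length at most $2\alpha$. So any threshold separates the two variables with probability at most $\alpha/\pi$.

For large $L$, therefore, $j$ splits any given pair of edges at $x$ with probability at most $2\omega_k$. Arrange $M$ cyclically. If $j$ splits $M$, it splits at least two of the $|M|$ consecutive pairs, where for $|M|=2$ the pair is counted twice. Property 3 follows. ∎

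*Proof of Proposition 4.* Put $b=n^{1/8}$. Call a fibre *branching* if $D(F)\ge2$.

If $X$ has no link, it has one fibre. If the support of some link contains no branching fibre, then by connectedness it contains all the fibres. There are then at most 7 of them, since each neighbour contributes at least $7/4$ to the sum in (R2). In both cases $p(X)\le7b$ and we are done.

So assume that every fibre has a link and that the support of every link contains a branching fibre. Let $\Gamma$ be the bipartite incidence graph between branching fibres and links. By Lemma 6, every link has $\kappa(E)\le5$, and $\Gamma$ has maximum degree at most 5. By (3), it has at most $n$ edges. Apply Lemma 8 with $\eta=\varepsilon/5$ and $J=\lceil n^{1/4}\rceil$.

**Times.** For a branching fibre $F$, let $E_1,E_2,\dots$ be its links, with weights $d_1\ge d_2\ge\cdots$. Let $e_i$ be the edge $FE_i$ of $\Gamma$.

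* If $D(F)=3$ and $d_1<d_2+d_3$, let $\tau(F)$ be the median of $\ell(e_1),\ell(e_2),\ell(e_3)$.
* For every other branching fibre, let $\tau(F)=\ell(e_1)$.
* If $F$ has only one link $E$, let $\tau(F)$ be the label of a fixed edge of $\Gamma$ at $E$.

**Anchors.** For $0\le j\le J$, let $U_j$ be the union of the following contributions.

* A link $E$ contributes $B_E$ if $j$ splits the set of edges at $E$.
* A branching fibre $F$ contributes $B_{E_i}$ for every $i$ such that exactly one of $\ell(e_i)$ and $\tau(F)$ is at most $j$. There is one exception. If $F$ has type (d) and $j$ splits $\{e_1,e_2,e_3\}$, then $F$ contributes instead the common anchor of size $m$ from Lemma 6(d).

These sets satisfy the hypothesis of Lemma 5. To see this, let $F,F'\in\operatorname{supp}E$ with $\tau(F)\le j<\tau(F')$, and suppose that $E$ contributes nothing. Then all labels at $E$ lie on one side of the cut between $j$ and $j+1$. One of $\tau(F),\tau(F')$ lies on the other side. That fibre must be branching, and its contribution anchors $E$.

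**Expected size.** Let $C_j$ be the sum of the sizes of the contributions to $U_j$. We bound each expectation using Lemma 8(3).

A link $E$ of degree $k\le\kappa(E)$ in $\Gamma$ contributes at most $k\,\omega_{\kappa(E)}d(E)$ in expectation. We assign $\omega_{\kappa(E)}d(E)$ of this to each of its $k$ branching fibres.

For the contribution of a branching fibre $F$ there are four cases.

* If $D(F)=2$, the expectation is at most $2\omega_2d_2=2\eta d_2$.
* If $D(F)=3$ and $d_1\ge d_2+d_3$, it is at most $2\omega_3(d_2+d_3)$.
* Let $D(F)=3$ and $d_1<d_2+d_3$. Then $B_{E_i}$ is contributed exactly when $\ell(e_i)$ is alone on its side of the cut. Let $x_{ii'}$ be the indicator that $j$ splits $\{e_i,e_{i'}\}$. The contribution has size at most
$$\tfrac12\big[(d_1+d_2-d_3)x_{12}+(d_1+d_3-d_2)x_{13}+(d_2+d_3-d_1)x_{23}\big].$$
All three coefficients are nonnegative, so the expectation is at most $\omega_3(d_1+d_2+d_3)$.
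* Let $D(F)=4$ and $|F|=4m$. Then $d_4\le m-1$ by (3). The contribution has size at most
$$(m-1)\cdot\mathbf 1[\,j\text{ splits }\{e_1,e_2,e_3,e_4\}\,]+\mathbf 1[\,j\text{ splits }\{e_1,e_2,e_3\}\,].$$
Its expectation is at most $(4(m-1)+3)\,\omega_4=(|F|-1)\,\omega_4$.

In every case the expectation is at most $a(F)/12+2\eta|F|$. Adding the links' contributions and using (3) and Lemma 7, we obtain
$$\mathbb E\,C_j\le\frac1{12}\sum_F\operatorname{ch}(F)+3\eta n\le\frac{\Phi(X)}{12}+3\eta n .$$

**All times at once.** Let $\nu_j$ be the number of edges with label $j$. Each node of $\Gamma$ contributes at most $b$ points. A node with no incident edge labelled $j$ makes the same contribution to $U_{j-1}$ and to $U_j$. Every fibre with time $j$ lies in the support of a link incident with such an edge, so there are at most $5\nu_j$ of these fibres. Hence
$$|Q_j|\le C_j+7b\nu_j,\qquad\mathbb E[7b\nu_j]\le7n^{7/8}.$$

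The variable $C_j+7b\nu_j$ is a sum of $O(n)$ terms in $[0,7b]$, one for each node and each edge of $\Gamma$. By Lemma 8(2), each term is independent of all but $O_\eta(1)$ of the others. So the variance is $O_\eta(nb^2)=O_\eta(n^{5/4})$.

By Chebyshev's inequality, the variable exceeds its mean by $\eta n$ with probability $O_\eta(n^{-3/4})$. There are only $\lceil n^{1/4}\rceil$ values of $j$. So for large $n$ some labelling satisfies $|Q_j|\le\Phi(X)/12+5\eta n$ for all $j$. Lemma 5 gives $p(X)\le\Phi(X)/12+\varepsilon n$. ∎

This completes the proof of Theorem 1.

## 7. The lower bound

As in [9, 13], we apply the Cai–Fürer–Immerman construction to cubic graphs of large treewidth. The improvement comes from passing through branchwidth, and from estimating cuts only for the set sizes that are needed. We use two known results.

* For every connected cubic graph $B$ on $N$ vertices there are two non-isomorphic graphs on $4N$ vertices that $k$-WL does not distinguish for any $k<\operatorname{tw}(B)$. See [9, Section 6], which builds on [3, 4].
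* Branchwidth satisfies $\operatorname{bw}(B)\le\operatorname{tw}(B)+1$ [12].

Recall that a *branch decomposition* of $B$ is a tree whose inner nodes have degree 3 and whose leaves are the edges of $B$. The *order* of a tree edge is the number of vertices of $B$ with incident edges on both sides of it. The branchwidth is the least possible maximum order.

**Lemma 9.** For every large even $N$ there is a cubic graph on $N$ vertices in which more than $2N/25$ edges leave every vertex set of size between $23N/75$ and $N/2$.

*Proof.* We use the first-moment method of Bollobás [2]. Pair $3N$ half-edges uniformly at random. The resulting multigraph is simple with probability bounded away from zero.

Let $M(q)$ be the number of perfect matchings on $q$ points. The expected number of sets of size $\alpha N$ with exactly $3xN$ leaving edges is
$$\binom N{\alpha N}\binom{3\alpha N}{3xN}\binom{3(1-\alpha)N}{3xN}(3xN)!\;\frac{M(3(\alpha-x)N)\,M(3(1-\alpha-x)N)}{M(3N)} .$$
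By Stirling's formula this is at most $N^{O(1)}e^{N\psi(\alpha,x)}$, where
$$\psi(\alpha,x)=\tfrac32H(\alpha-x,\,x,\,x,\,1-\alpha-x)-2H(\alpha,1-\alpha)$$
and $H$ is entropy with natural logarithms. The relevant range is $23/75\le\alpha\le1/2$ and $0\le x\le2/75$.

In this range $\psi$ increases with $x$, because $x^2<(\alpha-x)(1-\alpha-x)$. At $x=2/75$, put $u=1-2\alpha\in[0,29/75]$. Then
$$\partial_\alpha\psi=3\operatorname{artanh}(75u/71)-4\operatorname{artanh}u\le3.84\,u-4u\le0,$$
using $y\le\operatorname{artanh}y\le y/(1-y^2)$. Hence throughout the range,
$$\psi\le\psi\big(\tfrac{23}{75},\tfrac2{75}\big)=1.2300\ldots-1.2328\ldots<0 .$$
A union bound over the $O(N^2)$ pairs $(\alpha,x)$ finishes the proof. ∎

*Proof of Theorem 2.* Let $N$ be the largest even integer with $4N\le n$, and let $B$ be the graph from Lemma 9. Suppose that $B$ has a branch decomposition of width $w\le2N/25$. Place each vertex of $B$ at the tree node that is the median of the leaves given by its three edges.

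Each tree edge now partitions $V(B)$, and every vertex lies on the side containing at least two of its edges. Consider an edge of $B$ that crosses this partition. One of its endpoints lies on the side opposite to its leaf. That endpoint counts towards the order of the tree edge, and it arises in this way from only one edge. So at most $w$ edges cross.

Choose a tree node $z$ such that every branch at $z$ holds at most $N/2$ vertices. At most $w$ vertices are placed at $z$ itself, since each of them counts towards the order of every tree edge at $z$. So some branch holds between $(N-w)/3\ge23N/75$ and $N/2$ vertices. At most $w$ edges leave this set, contradicting Lemma 9.

Hence $\operatorname{tw}(B)>2N/25-1>n/50-2$. Apply the Cai–Fürer–Immerman construction to a component of $B$ of largest treewidth, and pad both resulting graphs to order $n$ with isolated vertices. Padding preserves non-isomorphism and indistinguishability. Thus $W(n)\ge\operatorname{tw}(B)>n/50-2$. ∎
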